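\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the bound for Kakeya sets of rank $r$]%
  {A short proof of the lower bound \\ for Kakeya sets of rank $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05B25; secondary: 51E20, 52C17}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short, self-contained proof that a subset of $\F_q^n$ containing a
coset of each $r$-dimensional subspace has density at least
$(1+(q-1)q^{-r})^{-(n-r)}$. This implies the theorem of Kopparty, Lev, Saraf,
and Sudan, which has $n$ in place of $n-r$, and for $r=1$ it is the theorem of
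Bukh and Chao. The proof follows one monomial through three changes of
variables. It uses only a dimension count and the bound on the number of roots
of a polynomial in one variable.
\end{abstract}

\maketitle

\section{Introduction and summary of results.}\label{s:intro}

Let $\F_q$ be the field with $q$ elements, and let $n\ge r\ge 1$ be integers.
A set $K\seq\F_q^n$ is called a \emph{Kakeya set of rank $r$} if each
$r$-dimensional subspace of $\F_q^n$ has a coset lying in $K$. The purpose of
this note is to give a simple proof that such sets are large.

Following the work of Dvir \cite{d}, Saraf and Sudan \cite{ss}, and Dvir,
Kopparty, Saraf, and Sudan \cite{dkss} on rank $1$, and of Ellenberg, Oberlin,
and Tao \cite{eot} on higher ranks, Kopparty, Lev, Saraf, and Sudan
\cite[Theorem~1]{klss} proved that every Kakeya set of rank $r$ satisfies
\begin{equation}\label{e:klss}
  |K| \ge \big(1+(q-1)q^{-r}\big)^{-n}q^n.
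\end{equation}
This estimate has since been applied to lattice coverings \cite{orw,ll}. Our
argument yields it with a better exponent.

\begin{theorem}\label{t:lower}
For every prime power $q$ and all integers $n\ge r\ge 1$, each Kakeya set
$K\seq\F_q^n$ of rank $r$ satisfies
  $$ |K| \ge \big(1+(q-1)q^{-r}\big)^{-(n-r)}q^n. $$
\end{theorem}

The case $r=1$ is the bound $|K|\ge(2-1/q)^{-(n-1)}q^n$ of Bukh and Chao
\cite[Theorem~1]{bc}, which is asymptotically sharp for $n$ fixed and $q$
growing. We have not found the exponent $n-r$ for general $r$ in the
literature.

The proof of \eqref{e:klss} in \cite{klss}, and its extension in
\cite[Appendix~A]{orw}, start from a polynomial vanishing to a high order on
$K$. One shows that all of its Hasse derivatives of low order vanish
identically on all the cosets in question, deduces that its leading form
vanishes to a high order on a grid over a field of rational functions, and
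reaches a contradiction once three interdependent parameters are chosen
suitably. This rests on the theory developed in \cite{dkss}: the behavior of
multiplicities under differentiation and composition, the relation between
derivatives and leading forms, and the multiplicity Schwartz--Zippel
inequality. To reach the exponent $n-1$ for $r=1$, Bukh and Chao impose
further vanishing conditions, which depend on the lines through each point,
and estimate their codimension by dissecting a polytope.

We stay within the method of multiplicities, but make two changes. First, we
choose the subspace at the start, by looking at the leading form of the
polynomial. It is then enough to follow one non-zero coefficient to one point
of $K$, and the calculus of Hasse derivatives is not needed. Second, we bound
a weighted degree of the polynomial instead of its total degree. The weight is
just the quantity that the first step produces. As a result there is a single
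parameter, nothing to optimize, and the same vanishing condition at every
point.

Several ingredients are borrowed. Our only lemma is a known consequence of the
multiplicity Schwartz--Zippel inequality; we prove it by the induction of
\cite[Section~2]{dkss}, with the derivatives and the averaging removed. The
idea of using the $q^r$ linear forms in $r$ variables as the side of a grid is
from \cite{klss}. Considering only those subspaces that are graphs, and
constraining the free coordinate less than the others, are features of
\cite{bc}. Interpolation with multiplicities under a weighted degree
constraint is familiar from list decoding \cite{gs}.

By Bernoulli's inequality, Theorem~\ref{t:lower} gives

\begin{corollary}\label{c:lower}
Under the assumptions of Theorem~\ref{t:lower},
  $$ |\F_q^n\stm K| \le (n-r)(q-1)q^{n-r}. $$
\end{corollary}

In \cite{klss}, estimate \eqref{e:klss} is combined with a construction to
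show that the complement of a smallest Kakeya set of rank $r$ has size
$\Theta(nq^{n-r+1})$ when $r$ is bounded and $r<n\le rq^{r-1}$. For
completeness we prove this too, with explicit constants. The construction is
that of \cite{klss}, and we claim no novelty for it.

\begin{theorem}\label{t:order}
Suppose that $q$ is a prime power and $1\le r<n\le rq^{r-1}$ are integers. A
Kakeya set $K\seq\F_q^n$ of rank $r$ and of minimum size satisfies
  $$ \frac n{17r}\,q^{n-r+1} \le |\F_q^n\stm K| \le (n-r)\,q^{n-r+1}. $$
\end{theorem}

Theorems~\ref{t:lower} and~\ref{t:order} are proved in Sections~\ref{s:lower}
and~\ref{s:order}, respectively, without appeal to any of the results cited
above. A few closing comments are collected in Section~\ref{s:conclusion}.

\section{Proof of Theorem \ref{t:lower}.}\label{s:lower}

For a tuple of variables $Z=(Z_1,\ldots,Z_l)$ and a tuple of non-negative
integers $i=(i_1,\ldots,i_l)$, we abbreviate $Z_1^{i_1}\dotsb Z_l^{i_l}$ to
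$Z^i$. The sum of the entries of a tuple $i$ is denoted by $\|i\|$. A monomial
\emph{occurs} in a polynomial if its coefficient is non-zero.

\begin{lemma}\label{l:shift}
Let $S$ be a finite, non-empty subset of an integral domain $R$, and let
$F\in R[Z_1,\ldots,Z_l]$ be non-zero, where $l\ge 0$. Then for some
$s\in S^l$, a monomial of degree at most $(\deg F)/|S|$ occurs in $F(Z+s)$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Let $Z_l^c$ be the
highest power of $Z_l$ in $F$. Its coefficient is a non-zero polynomial in
$Z'=(Z_1,\ldots,Z_{l-1})$ of degree at most $\deg F-c$. Hence, after a shift
by a suitable $s'\in S^{l-1}$, some monomial $M$ of degree at most
$(\deg F-c)/|S|$ occurs in this coefficient. If $F(Z'+s',Z_l)$ is viewed as a
polynomial in $Z'$, the coefficient of $M$ is therefore a non-zero polynomial
$f(Z_l)$ of degree $c$. As $f$ has at most $c$ roots, counted with
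multiplicity, some $s_l\in S$ has multiplicity $j\le c/|S|$ (possibly $j=0$).
Then $Z_l^j$ occurs in $f(Z_l+s_l)$, and so $MZ_l^j$ occurs in
$F(Z'+s',Z_l+s_l)$.
\end{proof}

We apply the lemma twice: once to select a subspace, and once to select a
point on its coset.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Put $k:=n-r$ and $\lam:=1+(q-1)q^{-r}$. Write the points of $\F_q^n$ as pairs
$(x,y)\in\F_q^k\times\F_q^r$, and let $X=(X_1,\ldots,X_k)$ and
$Y=(Y_1,\ldots,Y_r)$ be the corresponding variables. Define the \emph{weight}
of $X^iY^j$ to be $\lam\|i\|+\|j\|$. Given an integer $m\ge 1$, let
$W\seq\F_q[X,Y]$ be the span of the monomials of weight less than $qm$.

We claim that \emph{for every non-zero $P\in W$ there is a point $(x,y)\in K$
such that a monomial of degree less than $m$ occurs in $P(X+x,Y+y)$.}

Let $d$ be the total degree of $P$, let $H$ be the sum of the terms of $P$ of
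degree $d$, and let $e$ be the degree of $H$ as a polynomial in $X$. Some
monomial occurring in $H$ has weight $\lam e+(d-e)$, whence
\begin{equation}\label{e:weight}
  d+(q-1)q^{-r}e < qm.
\end{equation}

Apply Lemma~\ref{l:shift} to $H$, viewed as a polynomial in $X$ over
$R=\F_q[Y]$, with $S$ the set of all $q^r$ linear forms in $Y$. We obtain a
$k\times r$ matrix $A$ over $\F_q$ and a monomial $X^i$ of degree
$w\le q^{-r}e$ whose coefficient $h(Y)$ in $H(X+AY,Y)$ is non-zero. Since
$H(X+AY,Y)$ is homogeneous of degree $d$, the degree of $h$ is $d-w$.

The subspace $\{(Ay,y)\colon y\in\F_q^r\}$ has a coset in $K$; that is, there
is $b\in\F_q^k$ with $(Ay+b,y)\in K$ for all $y\in\F_q^r$. The polynomial
$P(X+AY+b,Y)$ differs from $H(X+AY,Y)$ only by terms of degree less than $d$.
Consequently, the coefficient $g(Y)$ of $X^i$ in $P(X+AY+b,Y)$ is also
non-zero and of degree $d-w$.

Now apply Lemma~\ref{l:shift} to $g$, with $R=S=\F_q$. We obtain $y\in\F_q^r$
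and a monomial $Y^j$ of degree at most $(d-w)/q$ occurring in $g(Y+y)$. Put
$x:=Ay+b$, so that $(x,y)\in K$. Then $X^iY^j$ occurs in $P(X+AY+x,Y+y)$, and
by \eqref{e:weight} its degree is at most
  $$ w+\frac{d-w}q = \frac{d+(q-1)w}q < m. $$
The polynomial $P(X+AY+x,Y+y)$ comes from $P(X+x,Y+y)$ by the substitution
$X\mapsto X+AY$, which turns each monomial into a homogeneous polynomial of
the same degree. Hence a monomial of degree less than $m$ occurs in
$P(X+x,Y+y)$ as well, proving the claim.

Consider the linear map on $W$ that records, for each $(x,y)\in K$, the
coefficients in $P(X+x,Y+y)$ of the $\binom{m+n-1}n$ monomials of degree less
than $m$. By the claim it is injective, so that
  $$ \binom{m+n-1}n\,|K| \ge \dim W. $$
On the other hand, $\dim W$ is the number of integer points in the simplex
  $$ \{(u,v)\in\R_{\ge0}^k\times\R_{\ge0}^r\colon \lam\|u\|+\|v\|<qm\}. $$
Rounding all coordinates down maps the simplex into itself. Thus the unit
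cubes based at its integer points cover it, and $\dim W$ is at least its
volume $\lam^{-k}(qm)^n/n!$. It follows that
  $$ |K| \ge \lam^{-k}q^n\,\frac{m^n}{m(m+1)\dotsb(m+n-1)}, $$
and letting $m\to\infty$ completes the proof.
\end{proof}

Only the graphs of linear maps $\F_q^r\to\F_q^{n-r}$ were used, so the bound
holds for every set containing a coset of each such graph. For $r=1$ this is
the stronger form \cite[Theorem~$1'$]{bc} of the result of Bukh and Chao.

\section{Proof of Theorem \ref{t:order}.}\label{s:order}

The upper estimate follows from Corollary~\ref{c:lower}. For the lower one it
suffices to exhibit a Kakeya set of rank $r$ with a large complement. As in
\cite{klss}, we start from the quadratic construction of \cite{mt,ss}, lift it
as in \cite[Remark~4.19]{eot}, and take a Cartesian power.

The set
  $$ K_1 := \{(t,at+a^2)\colon a,t\in\F_q\} \cup (\{0\}\times\F_q) $$
contains a line of every direction in $\F_q^2$. For $t\ne 0$, the function
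$a\mapsto at+a^2$ is invariant under the involution $a\mapsto-t-a$, which has
at most one fixed point. The function thus takes at most $\lceil q/2\rceil$
values, and $E:=\F_q^2\stm K_1$ satisfies
  $$ |E| \ge (q-1)\lfloor q/2\rfloor \ge \tfrac29\,q^2. $$

Identify $\F_q^2$ with a subspace $\Pi$ of $\F_q^{r+1}$. Every $r$-dimensional
subspace $L$ of $\F_q^{r+1}$ has a coset avoiding $E$. Indeed, if $\Pi\seq L$,
then any coset other than $L$ itself will do. Otherwise $L\cap\Pi$ is a line,
and for a suitable $v\in\Pi$ we have $(v+L)\cap\Pi=v+(L\cap\Pi)\seq K_1$.

Let $N:=\lfloor n/(r+1)\rfloor$ and
  $$ K' := (\F_q^{r+1}\stm E)^N \times \F_q^{n-N(r+1)}. $$
The projection of an $r$-dimensional subspace of $\F_q^n$ onto each of the $N$
factors $\F_q^{r+1}$ has dimension at most $r$, and so has a coset avoiding
$E$. Hence $K'$ is a Kakeya set of rank $r$. With $\eps:=\frac29\,q^{1-r}$,
its density is at most $(1-\eps)^N\le(1+N\eps)^{-1}$. The assumption
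$r<n\le rq^{r-1}$ gives $n/(3r)\le N\le q^{r-1}$, and in particular
$N\eps\le\frac29$. Therefore
  $$ \frac{|\F_q^n\stm K'|}{q^n} \ge \frac{N\eps}{1+N\eps}
        \ge \frac2{11}\,Nq^{1-r} \ge \frac n{17r}\,q^{1-r}, $$
as required. \qed

\section{Conclusion.}\label{s:conclusion}

The lower bounds of \cite{dkss}, \cite{klss}, and \cite{bc} all follow from
one observation: a non-zero polynomial whose monomials have weight less than
$qm$ cannot vanish to order $m$ throughout a Kakeya set of rank $r$. The
improvement over \eqref{e:klss} is most visible when the codimension $n-r$ is
small. For $n=r+1$, for example, Corollary~\ref{c:lower} and the set $E$ above
place the size of the largest complement between $(q-1)\lfloor q/2\rfloor$ and
$(q-1)q$, whatever the value of $r$.

Two questions are left untouched. Theorem~\ref{t:lower} exceeds \eqref{e:klss}
by a factor independent of $n$, so it says nothing new on the problem, raised
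in \cite{klss}, of finding the exponential growth rate of the minimum size for
$q$ and $r$ fixed. Also, for $n\ge 2r$ the two estimates of
Theorem~\ref{t:order} differ by a factor of order $r$, and we do not know the
true dependence on $r$.

\begin{thebibliography}{KLSS}

\bibitem[BC]{bc}
B.~Bukh and T.-W.~Chao,
\emph{Sharp density bounds on the finite field Kakeya problem},
Discrete Anal. 2021:26, 9 pp.

\bibitem[D]{d}
Z.~Dvir,
\emph{On the size of Kakeya sets in finite fields},
J. Amer. Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem[DKSS]{dkss}
Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan,
\emph{Extensions to the method of multiplicities, with applications to Kakeya
sets and mergers},
SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem[EOT]{eot}
J.~Ellenberg, R.~Oberlin, and T.~Tao,
\emph{The Kakeya set and maximal conjectures for algebraic varieties over
finite fields},
Mathematika \textbf{56} (2010), 1--25.

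\bibitem[GS]{gs}
V.~Guruswami and M.~Sudan,
\emph{Improved decoding of Reed--Solomon and algebraic-geometry codes},
IEEE Trans. Inform. Theory \textbf{45} (1999), 1757--1767.

\bibitem[KLSS]{klss}
S.~Kopparty, V.~F.~Lev, S.~Saraf, and M.~Sudan,
\emph{Kakeya-type sets in finite vector spaces},
J. Algebraic Combin. \textbf{34} (2011), 337--355; arXiv:1003.3736.

\bibitem[LL]{ll}
H.~Li and X.~Liu,
\emph{Nearly sharp bounds for lattice coverings by convex bodies},
arXiv:2607.28429.

\bibitem[MT]{mt}
G.~Mockenhaupt and T.~Tao,
\emph{Restriction and Kakeya phenomena for finite fields},
Duke Math. J. \textbf{121} (2004), 35--74.

\bibitem[ORW]{orw}
O.~Ordentlich, O.~Regev, and B.~Weiss,
\emph{New bounds on the density of lattice coverings},
J. Amer. Math. Soc. \textbf{35} (2022), 295--308; arXiv:2006.00340.

\bibitem[SS]{ss}
S.~Saraf and M.~Sudan,
\emph{An improved lower bound on the size of Kakeya sets over finite fields},
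Anal. PDE \textbf{1} (2008), 375--379.

\end{thebibliography}

\end{document}
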